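\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I_m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dV}{\,dV}

\title{A short construction of Bergman metrics with constant positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
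\maketitle

\begin{abstract}
Bhat, Ganguly, Nandi and Xiao proved that, for $m\ge1$, $n\ge2$ and all large $C$, the polynomial $C(1+\|z\|^2)^m$ is the Bergman kernel of uncountably many mutually Bergman inequivalent Reinhardt domains in $\C^n$. Every positive integer multiple of the Fubini--Study metric is therefore locally a Bergman metric. We give a short, self-contained proof, valid for all $C>(m+n)!/(\pi^n m!)$. We start from an open set of small volume that is connected and dense, so that any enlargement of it is still connected. The enlargement with the required moments is then found by minimizing one convex function of finitely many variables.
\end{abstract}

\section{Introduction}\label{sec1}

Let $M$ be a connected complex manifold of dimension $n$. Its Bergman space is the Hilbert space of square-integrable holomorphic $(n,0)$-forms, and its Bergman kernel is $K_M=\sum_k\phi_k\wedge\overline{\phi_k}$ for any orthonormal basis $\{\phi_k\}$; see Kobayashi \cite{Ko}. For a domain $\Omega\subseteq\C^n$ we identify this space with the space $A^2(\Omega)$ of square-integrable holomorphic functions, and $K_\Omega$ with a function. Following \cite{BGNX}, call $M$ \emph{Bergman nondegenerate} if its Bergman space is base point free and separates both holomorphic directions and points. In that case $i\partial\bar\partial\log K_M$ defines a K\"ahler metric, the Bergman metric. Curvature is normalized so that the Fubini--Study metric $i\partial\bar\partial\log(1+\|z\|^2)$ has holomorphic sectional curvature $2$.

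By a theorem of Lu \cite{Lu}, a bounded domain whose Bergman metric is complete and has constant holomorphic sectional curvature is biholomorphic to the ball. Without completeness, one is led to the following problem.

\medskip
\noindent{\bf Question.} Let $\mathcal H_n$ be the set of constants $\tau$ that occur as the holomorphic sectional curvature of the Bergman metric of an $n$-dimensional Bergman nondegenerate manifold. What is $\mathcal H_n$, and how many manifolds realize each of its elements?
\medskip

Manifolds are counted up to the following relation, taken from \cite{ETX,BGNX}.

\begin{definition}\label{def:equiv}
Let $M$ have nontrivial Bergman space. A closed proper subset $E\subset M$ is \emph{Bergman negligible} if restriction is a unitary isomorphism from the Bergman space of $M$ onto that of $M\setminus E$. \emph{Bergman equivalence} is the equivalence relation generated by biholomorphisms and by the removal of Bergman negligible subsets.
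\end{definition}

The answer depends on the sign of $\tau$. Huang, Li and Treuer \cite{HLT} showed that $0\notin\mathcal H_n$. Ebenfelt, Treuer and Xiao \cite{ETX} showed that $\tau<0$ occurs only for the ball with a Bergman negligible subset removed, so that $\tau=-2/(n+1)$. A positive element of $\mathcal H_n$ must have the form $2/m$ with $m$ a positive integer; see \cite{Lu,HLT}.

The first example with $\tau>0$ is a domain in $\C^2$ with $\tau=2$, given in \cite{HLT}. It builds on Wiegerinck's domains with finite-dimensional Bergman space \cite{Wi}. Hayashida and Kamimoto \cite{HK} extended it to higher dimensions, and further families with $\tau=2$ appear in \cite{HMZ,HKT}. The values $2/m$ with $m\ge2$ were obtained by Bhat, Ganguly, Nandi and Xiao \cite{BGNX}, and we know of no other proof of their result. The purpose of this paper is to give a simpler one. The next two statements are \cite[Theorems 1.1 and 1.2]{BGNX}, except that the constant $C_{m,n}$ is now explicit.

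\begin{theorem}\label{thm1}
Let $m\ge1$ and $n\ge2$ be integers, and put
\[
C_{m,n}:=\frac{(m+n)!}{\pi^n\,m!}.
\]
For every $C>C_{m,n}$ there is an unbounded Reinhardt domain $\Omega_C\subseteq\C^n$ such that:
\begin{enumerate}
\item[\rm(1)] $A^2(\Omega_C)$ is spanned by the monomials $z^\alpha$ with $\alpha\in\N^n$ and $|\alpha|\le m$. In particular, $\Omega_C$ is Bergman nondegenerate.
\item[\rm(2)] $K_{\Omega_C}(z,z)=C(1+\|z\|^2)^m$. In particular, the Bergman metric of $\Omega_C$ is the restriction of $m$ times the Fubini--Study metric.
\end{enumerate}
\end{theorem}

Write $\mathcal F(m,n;C)$ for the set of domains in $\C^n$ with Bergman kernel $C(1+\|z\|^2)^m$.

\begin{theorem}\label{thm2}
Let $m\ge1$ and $n\ge2$.
\begin{enumerate}
\item[\rm(1)] If $C\ne C'$ are positive, no domain in $\mathcal F(m,n;C)$ is Bergman equivalent to a domain in $\mathcal F(m,n;C')$.
\item[\rm(2)] For every $C>C_{m,n}$, the set $\mathcal F(m,n;C)$ contains mutually Bergman inequivalent unbounded Reinhardt domains $\Omega_C(\mu)$, $0<\mu<1$. Moreover, $\Omega_C(\mu)\cap\Omega_{C'}(\mu')\neq\emptyset$ for all $C,C'>C_{m,n}$ and $\mu,\mu'\in(0,1)$.
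\end{enumerate}
\end{theorem}

As observed in \cite[Theorem 1.4]{BGNX}, these theorems and the results quoted above answer the question for $n\ge2$. Indeed, $\mathcal H_n=\{-2/(n+1)\}\cup\{2/m: m=1,2,\dots\}$, and each positive value is realized by a continuum of Bergman equivalence classes.

We now describe the proof. As in \cite{BGNX}, it is enough to find a Reinhardt domain $\Omega$ satisfying two conditions:
\begin{enumerate}
\item[(I)] $\displaystyle\int_\Omega|z^\alpha|^2\dV=\infty$ for every $\alpha\in\Z^n$ that has a negative entry or has $|\alpha|>m$;
\item[(II)] $\displaystyle\int_\Omega|z^\alpha|^2\dV=\frac1C\,\frac{\alpha!\,(m-|\alpha|)!}{m!}$ for every $\alpha\in\N^n$ with $|\alpha|\le m$.
\end{enumerate}
The difficulty is to satisfy the equations (II) exactly with a set that is open and connected. In \cite{BGNX} the right-hand sides are shown to lie in the interior of a moment cone and are represented by finitely many point masses. These are thickened to boxes, and the boxes and two tails are joined to a hub by corridors. The lengths of the boxes are then corrected by means of Jacobian estimates and Brouwer's fixed point theorem.

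Our observation is that connectedness can be secured once and for all before (II) is considered. We take an open Reinhardt set $S$ of small volume which satisfies (I) and is connected and \emph{dense}. Every open set containing $S$ is then a domain, so we need no control over the position or shape of what is added to $S$. We add a set $\{q>0\}$, where $q$ minimizes an explicit convex function on a finite-dimensional affine space. The equations (II) say exactly that the derivative vanishes at the minimum. Leaving out a small ball of variable radius produces the family in Theorem~\ref{thm2}.

Several ingredients are borrowed. The reduction to (I) and (II), the weight in Lemma~\ref{lem:weight}, and the use of the distance to the origin as an invariant come from \cite{BGNX}. The use of thin unbounded pieces to limit the Bergman space goes back to \cite{Wi}. Solving finitely many moment equations by a superlevel set is classical, both in Markov's $L$-problem of moments \cite{KN,Pu} and in the generalized Neyman--Pearson lemma \cite{DW}. What is new here is to combine this method with a dense connected set, which makes it produce a domain. Apart from textbook analysis, the proofs of Theorems~\ref{thm1} and~\ref{thm2} use only the Laurent expansion on Reinhardt domains.

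Section~\ref{sec2} contains two standard computations. Section~\ref{sec3} contains the construction and the proof of Theorem~\ref{thm1}, and Section~\ref{sec4} the proof of Theorem~\ref{thm2}.

\section{Preliminaries for the construction}\label{sec2}

\subsection{Setup and notation}

Fix $m\ge1$ and $n\ge2$. A set is \emph{Reinhardt} if it is invariant under rotation of each coordinate. Integrals with no indicated region are over $\C^n$. We use the following notation.
\begin{itemize}
\item $\N=\{0,1,2,\dots\}$ and $\I:=\{\alpha\in\N^n:|\alpha|\le m\}$.
\item $dV$ is Lebesgue measure, and $B_r:=\{z\in\C^n:\|z\|\le r\}$ is the closed ball.
\item $h(z):=1+\|z\|^{2m+1}$ and $\nu(E):=\int_Eh\dV$.
\item $\cP$ is the real span of the functions $|z^\alpha|^2$, $\alpha\in\I$. Each of these is at most $h$.
\item $q^+:=\max(q,0)$ and $q^-:=\max(-q,0)$.
\end{itemize}

\begin{lemma}\label{lem:kernel}
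A Reinhardt domain $\Omega$ satisfying {\rm(I)} and {\rm(II)} has properties {\rm(1)} and {\rm(2)} of Theorem~\ref{thm1}.
\end{lemma}

\begin{proof}
Every holomorphic function $f$ on a connected open Reinhardt set has a locally uniformly convergent Laurent expansion $f=\sum_{\alpha\in\Z^n}a_\alpha z^\alpha$ \cite[Chapter II, Theorem 1.5]{Ra}. Parseval's identity on the orbits of the torus gives
\[
\int_\Omega|f|^2\dV=\sum_{\alpha:\,a_\alpha\neq0}|a_\alpha|^2\int_\Omega|z^\alpha|^2\dV .
\]
By (I) and (II), the monomials $z^\alpha$, $\alpha\in\I$, are therefore an orthogonal basis of $A^2(\Omega)$, and
\[
K_\Omega(z,z)=C\sum_{\alpha\in\I}\frac{m!}{\alpha!\,(m-|\alpha|)!}\,|z^\alpha|^2=C(1+\|z\|^2)^m.\qedhere
\]
\end{proof}

\subsection{A weight with the prescribed moments}

The following formula is \cite[Proposition 2.3]{BGNX} in other coordinates.

\begin{lemma}\label{lem:weight}
For $C>C_{m,n}$, let $w_C(z):=\dfrac{C_{m,n}}{C}\,(1+\|z\|^2)^{-m-n-1}$. Then $0<w_C<1$, $\int hw_C\dV<\infty$, and
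\[
\int|z^\alpha|^2w_C\dV=\frac1C\,\frac{\alpha!\,(m-|\alpha|)!}{m!},\qquad\alpha\in\I.
\]
\end{lemma}

\begin{proof}
The first two assertions are clear, since $hw_C=O(\|z\|^{-2n-1})$ at infinity. For the third, use
\[
\frac{(m+n)!}{(1+\|z\|^2)^{m+n+1}}=\int_0^\infty t^{m+n}e^{-t(1+\|z\|^2)}\,dt,
\qquad
\int|z^\alpha|^2e^{-t\|z\|^2}\dV=\frac{\pi^n\alpha!}{t^{|\alpha|+n}}.
\]
By Tonelli's theorem, the integral in question equals $\frac{\alpha!}{C\,m!}\int_0^\infty t^{m-|\alpha|}e^{-t}\,dt$.
\end{proof}

\section{Construction of the domains and proof of Theorem \ref{thm1}}\label{sec3}

\subsection{A dense connected set of small volume}

We adapt the familiar covering of the rationals by intervals of small total length.

\begin{lemma}\label{lem:dense}
For every $\varepsilon>0$ there is an open Reinhardt set $S$ with $0\in S$ and $\nu(S)\le\varepsilon$ that has the following property. If $r>0$ and $\Omega$ is an open set with
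\[
S\setminus B_r\subseteq\Omega\subseteq\C^n\setminus B_r,
\]
then $\Omega$ is connected, is dense in $\C^n\setminus B_r$, and satisfies {\rm(I)}.
\end{lemma}

\begin{proof}
Let $(r_k)_{k\ge1}$ be a dense sequence in $(0,\infty)$ with $r_k=4^k$ for even $k$. Define
\[
S:=T\cup\bigcup_{k\ge1}A_k,\qquad
T:=\{|z_1|<\delta e^{-\|z\|}\},\qquad
A_k:=\{r_k<\|z\|<r_k'\}.
\]
Here $r_k'$ is determined by $\nu(A_k)=2^{-k-1}\varepsilon$, and $\delta\in(0,1)$ is so small that $\nu(T)\le\varepsilon/2$. Such a $\delta$ exists because integration in $z_1$ gives $\nu(T)=O(\delta^2)$. Thus $S$ is open and Reinhardt, $0\in S$, and $\nu(S)\le\varepsilon$.

Let $r$ and $\Omega$ be as in the statement. Then $\Omega$ contains
\[
X:=\{z_1=0,\ \|z\|>r\}\ \cup\bigcup_{k:\,r_k>r}A_k .
\]
Since $n\ge2$, the first set on the right is connected and meets each of the connected shells in the union. So $X$ is connected. It is dense in $\C^n\setminus B_r$ because the radii $r_k$ are dense. Hence $X\subseteq\Omega\subseteq\overline X$, and $\Omega$ is connected and dense in $\C^n\setminus B_r$.

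It remains to check (I). If $\alpha_j<0$, then $|z^\alpha|^2$ is not integrable near a point at which $z_j$ is the only vanishing coordinate, and every shell contains such points. Now let $\alpha\in\N^n$ with $|\alpha|\ge m+1$, and let $c_\alpha>0$ be the mean of $|z^\alpha|^2$ over the unit sphere. For large even $k$ we have $A_k\subseteq\Omega$, and $\|z\|^{2|\alpha|}\ge\|z\|^{2m+2}\ge r_kh/2$ on $A_k$. Therefore
\[
\int_\Omega|z^\alpha|^2\dV\ \ge\ c_\alpha\int_{A_k}\|z\|^{2|\alpha|}\dV\ \ge\ \tfrac12c_\alpha r_k\,\nu(A_k)=2^{k-2}c_\alpha\varepsilon .
\]
Letting $k\to\infty$ proves (I).
\end{proof}

\subsection{Solution of the moment equations}

The next proposition replaces a weight by a set with the same moments, while allowing the set to be prescribed on a small region $S$.

\begin{proposition}\label{prop:moments}
Let $w:\C^n\to(0,1)$ be measurable with $\int hw\dV<\infty$. There is $\varepsilon>0$ such that, whenever $B\subseteq S$ are measurable sets with $\nu(S)\le\varepsilon$, there is a function $q_*\in\cP-h$ for which $\Omega:=(S\cup\{q_*>0\})\setminus B$ satisfies
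\begin{equation}\label{eq:moments}
\int_\Omega p\dV=\int pw\dV\qquad\text{for all }p\in\cP.
\end{equation}
\end{proposition}

\begin{proof}
On the finite-dimensional space $\cQ:=\cP+\R h$, both $\sup(|q|/h)$ and
\[
\|q\|_w:=\int\min(w,1-w)\,|q|\dV
\]
are norms. So there is $L>0$ with $|q|\le L\|q\|_w\,h$ for all $q\in\cQ$. Put $\varepsilon:=1/(2L)$. Given $B$ and $S$, define a function on the affine subspace $\cP-h=\{p-h:p\in\cP\}$ by
\[
J(q):=\int_{\C^n\setminus S}q^+\dV+\int_{S\setminus B}q\dV-\int qw\dV .
\]
Since $h$ grows faster than the elements of $\cP$, the functions $q^+$ vanish outside one fixed ball as $q$ ranges over a bounded subset of $\cP-h$. Hence $J$ is finite and continuous.

The sum of the first two terms of $J(q)$ is at least $\int q^+\dV-\int_S|q|\dV$. Moreover,
\[
q^+-qw=(1-w)q^++wq^-\ge\min(w,1-w)\,|q|.
\]
Consequently
\[
J(q)\ \ge\ \|q\|_w-\int_S|q|\dV\ \ge\ \bigl(1-L\nu(S)\bigr)\|q\|_w\ \ge\ \tfrac12\|q\|_w ,
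\]
so $J$ attains its minimum at some $q_*\in\cP-h$.

On each ray from the origin, $q_*$ is a polynomial of degree $2m+1$ in $\|z\|$. Hence $\{q_*=0\}$ has measure zero. Let $p\in\cP$. For $0<|t|\le1$, the quotients $((q_*+tp)^+-q_*^+)/t$ are bounded by $|p|$ and vanish outside a fixed ball. As $t\to0$ they tend to $p$ on $\{q_*>0\}$ and to $0$ on $\{q_*<0\}$. By dominated convergence and minimality,
\[
0=\frac{d}{dt}\Big|_{t=0}J(q_*+tp)=\int_{\{q_*>0\}\setminus S}p\dV+\int_{S\setminus B}p\dV-\int pw\dV .
\]
Since $B\subseteq S$, the set $\Omega$ is the disjoint union of $\{q_*>0\}\setminus S$ and $S\setminus B$. This proves \eqref{eq:moments}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec33}

Let $C>C_{m,n}$. Take $\varepsilon$ from Proposition~\ref{prop:moments} with $w=w_C$, and then take $S$ from Lemma~\ref{lem:dense}. Choose $\rho_C>0$ with $B_{\rho_C}\subseteq S$. For $\mu\in(0,1)$, Proposition~\ref{prop:moments} with $B=B_{\mu\rho_C}$ gives a function $q_*$ and a set
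\[
\Omega_C(\mu):=\bigl(S\cup\{q_*>0\}\bigr)\setminus B_{\mu\rho_C}.
\]
This set is open and Reinhardt, because $q_*$ is a continuous function of $|z_1|,\dots,|z_n|$. By Lemma~\ref{lem:dense}, it is connected, satisfies (I), and is dense in $\C^n\setminus B_{\mu\rho_C}$. In particular it is unbounded. By \eqref{eq:moments} and Lemma~\ref{lem:weight}, it satisfies (II). Lemma~\ref{lem:kernel} now shows that each $\Omega_C(\mu)$ can serve as $\Omega_C$. \qed

\begin{remark}
Our domains have finite volume and are dense outside a ball, so their boundaries have infinite Lebesgue measure. In this respect they differ from the domains of \cite{BGNX}, which consist of finitely many simple pieces. Neither theorem asserts any boundary regularity. We do not claim that $C_{m,n}$ is optimal.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

\subsection{Two invariants of Bergman equivalence}

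The following proposition combines \cite[Propositions 4.2 and 4.3]{BGNX}. We include a proof for completeness. It follows the argument given there, with the appeal to Calabi's rigidity theorem \cite{Ca} replaced by the underlying linear algebra.

\begin{proposition}\label{prop:invariants}
If $\Omega\in\mathcal F(m,n;C)$ and $\Omega'\in\mathcal F(m,n;C')$ are Bergman equivalent, then $C=C'$ and $\inf_{\Omega}\|z\|=\inf_{\Omega'}\|z\|$.
\end{proposition}

\begin{proof}
A Bergman negligible set $E\subset M$ has empty interior, since a nonzero holomorphic form has positive norm on every nonempty open set. Also $K_M$ restricts to $K_{M\setminus E}$, since an orthonormal basis restricts to an orthonormal basis. Each step of a Bergman equivalence thus gives a biholomorphism between dense open subsets that preserves the kernel forms. Such maps can be inverted and composed, because the intersection of two dense open sets is dense and open. We obtain dense open sets $D\subseteq\Omega$ and $D'\subseteq\Omega'$ and a biholomorphism $F:D\to D'$ with
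\[
C(1+\|z\|^2)^m=C'\,|\det F'(z)|^2\,(1+\|F(z)\|^2)^m .
\]

On an arbitrary open ball $W\subseteq D$, choose a holomorphic $g$ with $g^m=\sqrt{C'/C}\,\det F'$. Then
\begin{equation}\label{eq:g}
1+\|z\|^2=|g(z)|^2\,(1+\|F(z)\|^2),\qquad z\in W.
\end{equation}
By polarization, the vectors $v(z):=g(z)\,(1,F(z))$, $z\in W$, have the same mutual inner products as the vectors $(1,z)$. The latter span $\C^{n+1}$, so $v(z)=U(1,z)$ for a unitary matrix $U$. Computing $\det(v,\partial_1v,\dots,\partial_nv)$ from each of the two expressions for $v$ gives $g^{n+1}\det F'=\det U$. Therefore
\[
g^{m+n+1}=\sqrt{C'/C}\,\det U ,
\]
and $g$ is constant. The first row of $U$ is then $(g,0,\dots,0)$, so $|g|=1$. The last display now gives $C=C'$, and \eqref{eq:g} gives $\|F(z)\|=\|z\|$. As $W$ was arbitrary, this holds on all of $D$. The two infima are equal because $D$ and $D'$ are dense.
\end{proof}

\subsection{Conclusion of the proof}

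Part (1) of Theorem~\ref{thm2} is contained in Proposition~\ref{prop:invariants}. For part (2), take the domains $\Omega_C(\mu)\in\mathcal F(m,n;C)$ of \S\ref{sec33}. Since $\Omega_C(\mu)$ is a dense subset of $\C^n\setminus B_{\mu\rho_C}$, we have
\[
\inf_{\Omega_C(\mu)}\|z\|=\mu\rho_C .
\]
The radius $\rho_C$ does not depend on $\mu$. By Proposition~\ref{prop:invariants}, different values of $\mu$ therefore give Bergman inequivalent domains. Finally, $\Omega_C(\mu)$ and $\Omega_{C'}(\mu')$ are both open and dense outside a sufficiently large ball, so they intersect. \qed

\end{document}
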